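\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\sHom}{\mathcal{H}om}
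\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Clifford theorem for Kuznetsov components]{A Clifford theorem for Kuznetsov components and Brill--Noether reconstruction of prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an index one prime Fano threefold of genus $g\ge6$. We prove a piecewise linear Clifford inequality for semistable objects of the Kuznetsov component $\Ku(X)$. It is attained at infinitely many corners, and at each of them the extremal Brill--Noether scheme is $X$. One corner recovers the reconstruction theorem of Jacovskis, Liu and Zhang, which we also extend to factorial terminal singularities. We prove Mukai's duality of normal sheaves for every smooth $X$, including special Gushel--Mukai threefolds. As an application, the least higher rank Clifford index of a genus $7$ curve with no $g^1_4$ is $14/5$.
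\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety is determined by its derived category \cite{BO}. For an index one prime Fano threefold $X$ of genus $g\ge6$, this category decomposes as
\[\Db(X)=\langle\Ku(X),\cE,\oh_X\rangle.\]
Here $\cE$ is the pullback of the tautological subbundle under Mukai's morphism $\gamma\colon X\to\Gr(r,r+n)$, and $c_1(\cE)=-cH$ with $H=-K_X$, where
\[(r,n,c)=(2,g/2,1)\text{ for even }g,\qquad(5,5,2)\text{ for }g=7,\qquad(3,3,1)\text{ for }g=9.\]
In general the Kuznetsov component $\Ku(X)$ does not determine $X$. One needs in addition the \emph{gluing object} $G=i^!\cE$, where $i^*$ and $i^!$ are the left and right adjoints of the inclusion of $\Ku(X)$.

For $g=7$ and $9$, Mukai described $X$ as a Brill--Noether locus of rank two bundles on a curve \cite{Muk01}. He observed that its normal bundle is a twisted dual of the normal bundle in the Grassmannian \cite{Muk02}. Jacovskis, Liu and Zhang \cite[Theorem 1.1]{JLZ} extended both results to smooth $X$ of genus $g\ge6$. They embed $X$ in the moduli space of stable objects of class $[i^*\oh_x[-1]]$, and show that the points of the image are the objects $B$ with $\ext^1(B,G)=n$. They prove the duality of normal bundles unless $X$ is a special Gushel--Mukai threefold.

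Three questions remain. Is $n$ the largest possible value of $\ext^1(B,G)$? Is the Brill--Noether locus, whose expected dimension is zero, reduced in its determinantal scheme structure? What happens for other classes? We answer the first two affirmatively, and show that this reconstruction is one of infinitely many extremal cases of a single inequality.

Put $N=g-1$. For $F\in\Db(X)$, write $v(F)=(v_0,v_1,v_2)\in\ZZ^3$ if the restriction of $F$ to a smooth anticanonical K3 surface has Mukai vector $(v_0,v_1H,v_2)$. Define
\[\rho(v_0,v_1,v_2)=(v_2,\,-v_1-v_2,\,v_0+2Nv_1+Nv_2),\]
\[o_k=\rho^k(1,0,1),\qquad e_k=\rho^k(r,-c,n)\qquad(k\in\ZZ).\]
Thus $o_0=v(\oh_X)$ and $e_0=v(\cE)$. Let $\Omega\subset\RR^3$ be the interior of the convex cone spanned by all $o_k$ and $e_k$. There is a unique decomposition
\[o_k=\bb_k+h_ke_0\]
with $h_k\in\ZZ$ and $\bb_k$ in the plane spanned by $v(\Ku(X))$. For example, $\bb_0=v(i^*\oh_x[-1])$, $h_0=n$ and $h_1=r$. The classes $\bb_k$ are pairwise non-proportional.

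The object $G$ is stable for all the stability conditions $\sigma$ that we consider. Call an object $B$ \emph{normalized} if it is $\sigma$-semistable and its phase satisfies $\phi(G)<\phi(B)<\phi(G)+1$. Let $\BN^h(v)$ be the stack of normalized objects of class $v$ with $\ext^1(B,G)\ge h$, with its determinantal structure. Let $\Coh^m(X)$ be the stack of sheaves of length $m$ on $X$. Our main result is as follows.

\begin{Thm}\label{thm:main}
Let $X$ be a smooth prime Fano threefold of index one and genus $g\ge6$, and let $\sigma$ be a Serre-invariant stability condition on $\Ku(X)$.
\begin{enumerate}
\item Every normalized object $B$ satisfies
\[v(B)+\ext^1(B,G)\,e_0\notin\Omega.\]
In particular, if $v(B)=s\bb_k+s'\bb_{k+1}$ with $s,s'\ge0$, then
\[\ext^1(B,G)\le sh_k+s'h_{k+1}.\]
\item For all $k\in\ZZ$ and $m\ge1$ there is an isomorphism of stacks
\[\BN^{mh_k}(m\bb_k)\cong\Coh^m(X).\]
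For $m=1$ all its objects are stable. Hence, for every $k$, the Brill--Noether scheme $\{\ext^1(B,G)\ge h_k\}$ in the moduli space $M_\sigma(\bb_k)$ of stable objects is isomorphic to $X$.
\end{enumerate}
\end{Thm}

By (b), the bound in (a) is the best linear bound on each of these sectors. We do not determine the exact maximum of $\ext^1(B,G)$ for every individual class. The reconstruction of \cite{JLZ} is the case $k=0$, $m=1$ of (b), restricted to the reduced locus where equality holds.

At the corner $k=0$ we can allow singularities. The stability conditions are then those induced from tilt stability, which is available on singular varieties by Liu and Mao \cite{LM}.

\begin{Thm}[Theorem \ref{thm:BN}]\label{thm:singular}
Let $X$ be a prime Fano threefold of index one and genus $6\le g\le10$ with factorial terminal singularities, and let $\sigma$ be as in Section \ref{sec:induced}. Every normalized object of class $m\bb_0$ has $\ext^1(B,G)\le mn$, and $T\mapsto i^*T[-1]$ defines an isomorphism $\Coh^m(X)\cong\BN^{mn}(m\bb_0)$.
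\end{Thm}

Mukai's duality holds without exceptions once it is stated for conormal sheaves. Put $N_\gamma=\operatorname{coker}(d\gamma\colon T_X\to\gamma^*T_{\Gr(r,r+n)})$.

\begin{Thm}\label{thm:dual}
For every smooth $X$ of genus $g\ge6$, the conormal sheaf of $X$ in $M=M_\sigma(\bb_0)$ is isomorphic to $N_\gamma(-H)$. In particular, $N_{X/M}\cong N_\gamma^\vee(H)$.
\end{Thm}

For a special Gushel--Mukai threefold, $\gamma$ is a double cover of its image, and the conormal sheaf has torsion along the ramification divisor.

In genus $7$, Theorem \ref{thm:main} is a statement about bundles of every rank on a curve $\Gamma$. Recall that $\operatorname{Cliff}_a(\Gamma)$ is the minimum of $(\deg F-2h^0(F))/a+2$ over semistable bundles $F$ of rank $a$ and slope at most $g(\Gamma)-1$ with $h^0(F)\ge2a$.

\begin{Cor}\label{cor:curve}
Let $\Gamma$ be a smooth curve of genus $7$ with no $g^1_4$.
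\begin{enumerate}
\item A semistable bundle $F$ of slope between $4$ and $6$ has $h^0(F)\le\frac5{12}\deg F$.
\item The Brill--Noether schemes of semistable bundles with
\[(\rk,\deg,h^0)=(2,12,5),\ (3,12,5),\ (8,24,11),\ (27,72,35),\ \dots\]
are all isomorphic to one smooth Fano threefold of genus $7$.
\item $\operatorname{Cliff}_a(\Gamma)\ge14/5$ for all $a$, with equality when $5$ divides $a$.
\end{enumerate}
\end{Cor}

Lange and Newstead found a bijection between the stable points of the first two loci in (b) \cite[Theorem 8.5]{LN}. Bounds in all ranks for curves on K3 surfaces were proved by Feyzbakhsh and Li \cite{FL}.

As in \cite{JLZ}, we extend $B$ by copies of $\cE$ and prove that the result is tilt-semistable. We replace the case-by-case analysis there by one convexity argument, which works for arbitrary classes. It rests on a refinement of Li's Bogomolov--Gieseker inequality \cite[Proposition 3.2]{Li}, proved by Li's minimal counterexample method together with Feyzbakhsh's restriction technique \cite{Fey}. This treats one quadrilateral in $\Omega$. The rest is reached by combining the Serre functor with a categorical form of the classical dual span construction, for which see \cite{BGMN}. A related link between Brill--Noether bounds and stability conditions appears in \cite{FN}.

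\subsection{Organization}
Section \ref{sec:fano} recalls Kuznetsov components and gluing objects. Section \ref{sec:stab} contains the Bogomolov--Gieseker inequality and the stability conditions. In Section \ref{sec:embed} we embed $X$ in a moduli space and prove Theorem \ref{thm:dual}. Theorem \ref{thm:singular} is proved in Section \ref{sec:BN}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:clifford}. The numerical checks are in the appendix.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over $\CC$. The threefold $X$ is projective with factorial terminal singularities, $H=-K_X$ is an ample generator of $\operatorname{Pic}X$, and $H^3=2g-2\ge10$. We assume that $X$ is smooth if $g=12$, and throughout Section \ref{sec:clifford}.
\item Functors are derived. We write $\hom$ and $\ext^j$ for the dimensions of $\Hom$ and $\Ext^j$, and $\oh$ for $\oh_X$.
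\item In $\RR^2$, ``above'' and ``below'' refer to the second coordinate, with the first one fixed.
\end{itemize}

\section{Index one prime Fano threefolds and their Kuznetsov components}\label{sec:fano}

\subsection{Semiorthogonal decompositions}
The threefold $X$ is Gorenstein with isolated singularities. We use the following facts from \cite{BKM24,BKM25,Kuz06}. The divisor $H$ is very ample, and a very general $S\in|H|$ is a smooth K3 surface of Picard rank one. The morphism $\gamma$ exists and gives an exact sequence of bundles
\begin{equation}\label{eq:taut}
0\to\cE\to\oh^{\oplus(r+n)}\to\cQ\to0.
\end{equation}
The pair $(\cE,\oh)$ is exceptional, and \eqref{eq:taut} identifies $\RHom(\cE,\oh)$ with $\CC^{r+n}$.

The exceptional bundles $\cE$ and $\cQ$ restrict to simple rigid bundles on $S$, which are slope stable \cite[Proposition 3.14]{Muk87}. So $\cE$ and $\cQ$ are slope stable.

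Set $\cD=\oh^\perp$ and $\Ku(X)=\langle\cE,\oh\rangle^\perp$. For $C\in\cD$ there is a triangle
\begin{equation}\label{eq:proj}
\cE\otimes\RHom(\cE,C)\to C\to i^*C.
\end{equation}
For any point $x\in X$ we have $I_x\in\cD$, $\RHom(\cE,I_x)=\CC^n$ and $i^*I_x=i^*\oh_x[-1]$.

\subsection{The gluing object}
Serre duality and \eqref{eq:taut} give $\cQ(-H)\in\cD$ and $\RHom(\cE,\cQ(-H))=\CC[-2]$. They also give $\RHom(B,\cQ(-H))=0$ for $B\in\Ku(X)$. Hence the non-split triangle
\begin{equation}\label{eq:G}
\cQ(-H)[1]\to G\to\cE
\end{equation}
defines an object $G\in\Ku(X)$ with $\RHom(B,G)=\RHom(B,\cE)$ for all $B\in\Ku(X)$. This is $i^!\cE$; compare \cite[Section 3.2]{JLZ}.

\subsection{Mukai vectors}
The Euler form on $S$ is
\[\langle v,v'\rangle=v_0v_2'+v_2v_0'-2Nv_1v_1'.\]
The map $\rho$ is the isometry $v\mapsto\langle v,o_0\rangle o_0-v$ followed by the twist by $\oh(-H)$. In particular,
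\[o_1=v(\oh(-H)),\qquad e_1=v(\cQ(-H)),\qquad v(G)=e_0-e_1.\]

The function $\varepsilon(F)=\chi(\cE,F)-r\chi(\oh,F)$ depends only on $v(F)$. Indeed, since $\operatorname{Cl}X=\ZZ H$, a class with $v_0=v_1=0$ is a difference of sheaves of dimension at most one, and on these $\varepsilon=cv_2$. We regard $\varepsilon$ as a linear form on $\RR^3$. It satisfies
\[\varepsilon(e_0)=\varepsilon(e_1)=1,\qquad\varepsilon(o_0)=n,\qquad\varepsilon(o_1)=r.\]
Put $\pr(v)=v-\varepsilon(v)e_0$. Then $v(i^*C)=\pr v(C)$ for $C\in\cD$. Also $h_k=\varepsilon(o_k)$ and $\bb_k=\pr(o_k)$.

\section{Bridgeland stability conditions}\label{sec:stab}

\subsection{Tilt stability}
For a point $(\mu,w)\in\RR^2$ put $\delta=\mu^2-2w$, a convex function. For $v_0\ne0$ put
\[\Pi(v)=(\mu(v),w(v))=\Big(\frac{v_1}{v_0},\frac{v_2-v_0}{2Nv_0}\Big),\qquad\delta(v)=\delta(\Pi(v)).\]
The discriminant is the integer $\Delta(v)=Nv_1^2-v_0v_2+v_0^2$. It equals $Nv_0^2\delta(v)$ when $v_0\neq0$. We apply this notation to objects through $v$. Twisting by $H$ and dualizing act on $\RR^2$ by affine maps preserving $\delta$.

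Let $P=(b,w)$ with $b$ rational and $\delta(P)<0$. Let $\Coh^b$ be the tilt of $\Coh(X)$ at the slope $b$, and set
\[Z_P(v)=wv_0-\frac{v_2-v_0}{2N}+\sqrt{-1}\,(v_1-bv_0),\qquad\nu_P=-\frac{\Re Z_P}{\Im Z_P}.\]
Thus $\nu_P(v)$ is the slope of the line through $P$ and $\Pi(v)$.

\begin{Prop}[\cite{BMT,BMS}; \cite{LM} for singular $X$]\label{prop:tilt}\leavevmode
\begin{enumerate}
\item The pair $(\Coh^b,Z_P)$ is a weak stability condition. The objects of $\Coh^b$ with $Z_P=0$ are the sheaves of finite length. Slope semistable sheaves, and $\nu_P$-semistable objects of finite slope, have $\Delta\ge0$.
\item Fix $b$ and $F\in\Coh^b$ of finite slope. The set of $w$ for which $F$ is $\nu_{(b,w)}$-semistable is an interval, closed in $(b^2/2,\infty)$. At an endpoint $P'$, called a \emph{wall}, $F$ is an extension of two $\nu_{P'}$-semistable objects of the same slope and smaller discriminant.
\item Suppose $F$ has finite slope and is semistable for all $w\gg0$. If $v_0(F)>0$, then $F$ is a torsion-free slope semistable sheaf. If $v_0(F)<0$, then $\mathcal H^{-1}(F)$ is slope semistable and $\dim\mathcal H^0(F)\le1$. Conversely, let $F$ be a slope stable reflexive sheaf and $w\gg0$. Then $F$ is semistable if $b<\mu(F)$, and $F[1]$ is semistable if $b>\mu(F)$.
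\end{enumerate}
\end{Prop}

Part (c) follows from (a) by comparing coefficients of $w$, as in \cite[Lemma 2.7]{BMS}. Reflexivity is used to exclude subobjects of $F[1]$ of dimension at most one.

\begin{Lem}\label{lem:segment}
Let $F$ be $\nu_P$-semistable, of finite slope and nonzero rank. There is a slope stable reflexive sheaf $F'$ such that $\Pi(F')$ lies on or above the segment $[P,\Pi(F)]$ and $\Delta(F')\le\Delta(F)$. If $P$ is a wall for $F$, we can take $\Delta(F')<\Delta(F)$.
\end{Lem}

\begin{proof}
We use induction on $\Delta(F)$. Suppose $F$ has no wall on or above $P$. Proposition \ref{prop:tilt}(c) gives a slope semistable sheaf lying on or above $\Pi(F)$. Take for $F'$ the reflexive hull of a Jordan--H\"older factor of it with the largest $w$.

Otherwise let $P'$ be such a wall. For the two factors at $P'$, consider the ratios $v_0/(v_1-bv_0)$. The ratio for $F$ is a weighted average of them. Hence one factor $F_1$ has nonzero rank and $\Pi(F_1)\in[P',\Pi(F)]$. Apply the induction hypothesis to $F_1$ and $P'$.
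\end{proof}

\subsection{A Bogomolov--Gieseker inequality}
Call $z\in\ZZ^3$ \emph{spherical} if $z_0>0$ and $\langle z,z\rangle=2$. Then $z_0z_2=Nz_1^2+1$ and $\delta(z)=(1-z_0^{-2})/N$.

Let $\psi(t)=t(1-t)$ for $0\le t\le\frac12$, and $\psi(t)=\frac14$ for $t\ge\frac12$. This function is nondecreasing and subadditive. Let $U$ be the set of points $(\mu,w)$ with
\[\delta<1/N\qquad\text{and}\qquad\delta<\delta(z)+\psi(|\mu-\mu(z)|)\quad\text{for all spherical }z.\]
It contains $\{\delta<0\}$, and it contains every point strictly above a point of its closure.

\begin{Prop}\label{prop:BG}\leavevmode
\begin{enumerate}
\item No slope stable reflexive sheaf $F$ has $\Pi(F)\in U$.
\item If $F$ is $\nu_P$-semistable of finite slope and nonzero rank, then $[P,\Pi(F)]\not\subset U$.
\item Let $F$ be a slope stable bundle with spherical vector and $\mu(F)\neq b$. If $[P,\Pi(F))\subset U$, then $F$ or $F[1]$ is $\nu_P$-semistable.
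\item A $\nu_P$-semistable object of class $mo_0$, with $m\ge1$ and $b<0$, is the kernel of a surjection from $\oh^{\oplus m}$ to a sheaf of finite length.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Take a counterexample $F$ of minimal discriminant. Let $P_\pm$ be the midpoint of $\Pi(F)$ and $\Pi(F(\pm H))$. On $[\Pi(F),P_\pm]$, at horizontal distance $t$ from $\Pi(F)$, we have $\delta=\delta(F)-\psi(t)$. So $\delta(P_\pm)<\frac1N-\frac14<0$, and both segments lie in $U$ by subadditivity of $\psi$.

By Lemma \ref{lem:segment} and minimality, $F$ has no wall on or above $P_-$, and $F[1]$ has none on or above $P_+$. Thus $F$ and $F(-H)[1]$ are both semistable slightly below $P_-$. There $F$ has the larger slope, so $\Hom(F,F(-H)[1])=0$.

Choose a smooth $S\in|H|$ along which $F$ is locally free. The vanishing shows that $\CC=\Hom(F,F)$ surjects onto $\Hom(F|_S,F|_S)$. Hence $\langle v(F),v(F)\rangle\le2$. But this even integer equals $2v_0(F)^2(1-N\delta(F))>0$. So $v(F)$ is spherical, and taking $z=v(F)$ contradicts $\Pi(F)\in U$.

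(b) Combine (a) with Lemma \ref{lem:segment}.

(c) Otherwise there is a wall above $P$. Lemma \ref{lem:segment} and (a) give $F'$ with $\Pi(F')=\Pi(F)$ and $\Delta(F')<\Delta(F)$. This is impossible because $v(F)$ is primitive.

(d) An object with $\Delta=0$ has no walls, so our object $F$ is a torsion-free slope semistable sheaf. Its Jordan--H\"older factors and their reflexive hulls have $\mu=0$ and $w\le0$, and $w(F)=0$. So they all have $w=0$, and each factor has finite colength in its hull. The hulls have no walls, so the argument in (a) shows that they are spherical. As $\delta=0$, they have rank one and are isomorphic to $\oh$.

Thus $F$ is an iterated extension of copies of $\oh$ outside a finite set $\Sigma$. Since $X$ is Cohen--Macaulay, $H^1(X\setminus\Sigma,\oh)=H^1(X,\oh)=0$. Therefore $F^{\vee\vee}\cong\oh^{\oplus m}$, and $F^{\vee\vee}/F$ has finite length.
\end{proof}

\subsection{Stability conditions on Kuznetsov components}\label{sec:induced}
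We write $\phi(v)=\frac1\pi\arg Z_P(v)$. The next lemma is proved in the appendix.

\begin{Lem}\label{lem:numerics}
Arbitrarily close to $\Pi(o_1)=(-1,\frac12)$ there are rational points $P$ with $b>-1$ and $\delta(P)<0$ that lie strictly below the line through $\Pi(o_1)$ and $\Pi(e_0)$. If such a point is close enough to $\Pi(o_1)$, the following hold.
\begin{enumerate}
\item The triangles with vertices $P,\Pi(e_0),\Pi(o_0)$ and $\Pi(e_0),\Pi(e_{-1}),\Pi(o_0)$ lie in $U$, apart from the points $\Pi(e_0),\Pi(e_{-1}),\Pi(o_0)$.
\item $[P,\Pi(F))\subset U$ for $F=\oh,\ \cE,\ \oh(-H),\ \cE(-H),\ \cQ(-H)$.
\item The classes of $\oh$, $\cE$, $\oh(-H)[1]$, $\cE(-H)[1]$, $\cQ(-H)$ and the class $-\bb_0$ have $\Im Z_P>0$. The last four have slope less than $\nu_P(\cE)$, and $\nu_P(\cE)<\nu_P(\oh)$.
\item With phases taken in $(\phi(\cE),\phi(\cE)+1)$, we have $\phi(G)<\phi(\bb_0)$.
\end{enumerate}
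\end{Lem}

Fix such a point $P$ and write $Z=Z_P$. The kernel of $Z$ is spanned by the vector $p$ with $p_0=1$ and $\Pi(p)=P$. As $\varepsilon(o_1)>0$, we may and do assume $\varepsilon(p)>0$.

Choose a rational $\theta<\nu_P(\cE)$ exceeding the four slopes in (c). Let $\cA$ be the tilt of $\Coh^b$ at $\nu_P=\theta$. For objects of $\cA$ with $Z\ne0$ we take $\phi\in(\phi_\theta,\phi_\theta+1]$, where $0<\phi_\theta<1$ and $-\cot\pi\phi_\theta=\theta$. We will use three properties of $\cA$.

\begin{enumerate}
\item[(A1)] For $F\in\cA$, the groups $\Ext^j(\oh,F)$ and $\Ext^j(\cE,F)$ vanish unless $j\in\{0,1\}$. Indeed, Proposition \ref{prop:BG}(c) shows that $\oh,\cE,\oh(-H)[2],\cE(-H)[2]\in\cA$, and Serre duality applies. In particular, the vanishing of either $\Ext^1$ passes to quotients.
\item[(A2)] An object of $\cA$ with $Z=0$ is a sheaf of finite length. So it vanishes if it is a subobject of an object of $\cA\cap\cD$.
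\item[(A3)] Let $F\in\cA$ be a shift of a $\nu_P$-semistable object of finite slope. Then its subobjects with $Z\ne0$ have phase at most $\phi(F)$, and its quotients with $Z\ne0$ have phase at least $\phi(F)$. To see this, take cohomology in $\Coh^b$. If $F\in\Coh^b$, the degree $0$ cohomology of a quotient is a quotient of $F$. Otherwise the degree $-1$ cohomology of a subobject is a subobject of $F[-1]$.
\end{enumerate}

By (A1), (A2) and the criterion of \cite[Lemma 4.3, Propositions 2.15 and 5.1]{BLMS}, the $\cA$-cohomology objects of an object of $\Ku(X)$ lie in $\Ku(X)$. Moreover, there is a stability condition $\sigma=\sigma_{P,\theta}$ on $\Ku(X)$ with central charge $Z$ and $\cP(\phi_\theta,\phi_\theta+1]=\cA\cap\Ku(X)$. For the criterion on singular varieties see \cite[Section 12]{LM}.

\begin{Lem}\label{lem:Gstable}
The object $G$ is $\sigma$-stable.
\end{Lem}

\begin{proof}
By Proposition \ref{prop:BG}(c), $\cE$ and $\cQ(-H)$ are $\nu_P$-semistable. So \eqref{eq:G} is an exact sequence in $\cA$, with $\phi(\cE)<\phi(G)<\phi(\cQ(-H)[1])$. Let $F\subset G$ be a nonzero proper subobject in $\cA\cap\Ku(X)$. Let $F_1$ and $F_2$ be the kernel and image of $F\to\cE$.

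If $F_2=\cE$, then $G/F$ is a quotient of $\cQ(-H)[1]$, so $\phi(G/F)>\phi(G)$ by (A3).

If $F_2\ne\cE$, then $\Hom(\cE,F_2)=\Hom(\oh,F_2)=0$. By (A1), $F_2$ lies in $\Ku(X)$, and hence so does $F_1$. Since $F_1\subset\cQ(-H)[1]$, this forces $F_1=0$. Then $\phi(F)\le\phi(\cE)<\phi(G)$.
\end{proof}

In particular, $\Hom(B,\cE)=\Hom(B,G)=0$ for every normalized $B$. By Lemma \ref{lem:numerics}(d), the normalized objects of class $m\bb_0$ are the semistable objects of that class in $\cA\cap\Ku(X)$.

\subsection{Serre-invariance}
A stability condition is \emph{Serre-invariant} if the Serre functor preserves its $\widetilde{\mathrm{GL}}{}^+(2,\RR)$-orbit.

\begin{Thm}\label{thm:orbit}
If $X$ is smooth, every $\sigma_{P,\theta}$ is Serre-invariant, and the Serre-invariant stability conditions on $\Ku(X)$ form one orbit.
\end{Thm}

For even $g$ this is \cite[Theorem 3.18]{PR} together with \cite[Theorem A.10]{JLLZ}; see also \cite{FP}. For odd $g$, the category $\Ku(X)$ is the derived category of a curve of positive genus \cite{Kuz06}, and the claim follows from \cite{Mac}. So for smooth $X$ the normalized objects do not depend on any choice.

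\section{Embedding Fano threefolds into Bridgeland moduli spaces}\label{sec:embed}

\subsection{From $\Ku(X)$ to tilt stability}
Let $C\in\cA\cap\cD$ satisfy $\Ext^1(\cE,C)=0$. Write $K(C)$ and $R(C)$ for the kernel and cokernel in $\cA$ of $\cE\otimes\Hom(\cE,C)\to C$. By \eqref{eq:proj} these are the cohomology objects of $i^*C$, so they lie in $\Ku(X)$.

\begin{Lem}\label{lem:key}
Let $u\in\RR^3$ satisfy $u_0>0$ and $\phi(\cE)<\phi(u)\le\phi(\oh)$. Assume that $Z(\pr u)$ has phase $\phi_0\in[\phi(u),\phi_\theta+1]$, and that the triangle with vertices $P,\Pi(e_0),\Pi(u)$ lies in $U\cup\{\Pi(e_0),\Pi(u)\}$. Let $0\ne C\in\cA\cap\cD$ satisfy
\[\Hom(C,\cE)=0,\qquad\Ext^1(\cE,C)=0,\qquad\phi(C)\le\phi(u).\]
Suppose $R(C)$ is zero, or $\sigma$-semistable of phase at least $\phi_0$. Then $C$ is a $\nu_P$-semistable object of $\Coh^b$, and $v(C)$ is a positive multiple of $u$.
\end{Lem}

\begin{proof}
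Since $\phi(C)<1$, the degree $0$ cohomology of $C$ in $\Coh^b$ is nonzero. Its last Harder--Narasimhan factor $F$ is a quotient of $C$ in $\cA$, has finite slope, and satisfies $\phi(F)\le\phi(C)$.

If $\phi(F)=\phi(C)$, the kernel of $C\to F$ has $Z=0$, so $F=C$ by (A2). Otherwise $\phi(F)<\phi(\oh)$, so $\Hom(\oh,F)=0$. In both cases (A1) gives $F\in\cD$ and $\Ext^1(\cE,F)=0$.

Put $K=K(F)$ and $R=R(F)$. As $R$ is a quotient of $R(C)$, either $R=0$ or $\phi(R)\ge\phi_0$. By (A3), either $K=0$ or $\phi(K)\le\phi(\cE)<\phi_0$. Moreover $\phi(F)\ge\phi(\cE)$: this follows from semistability if $\Hom(\cE,F)\ne0$, and from $F=R$ otherwise.

Write $v(F)=s_1e_0+s_2u+s_3p$. From $\phi(\cE)\le\phi(F)\le\phi(u)$ we get $s_1,s_2\ge0$. Applying $Z\circ\pr$ gives
\begin{equation}\label{eq:key}
Z(R)-Z(K)=s_2Z(\pr u)-s_3\varepsilon(p)Z(\cE).
\end{equation}
Consider the linear form $\zeta\mapsto\Im(\zeta e^{-\sqrt{-1}\pi\phi_0})$. It is nonnegative on $Z(R)$, zero on $Z(\pr u)$, and negative on $Z(\cE)$. It is also negative on $Z(K)$ unless $K=0$. Hence $s_3\ge0$.

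So $\Pi(F)$ lies in the triangle. By Proposition \ref{prop:BG}(b), it is one of the vertices $\Pi(e_0)$ and $\Pi(u)$. In the first case $s_2=s_3=0$, and \eqref{eq:key} gives $K=0$ and then $R=0$. Thus $F$ is a sum of copies of $\cE$, contradicting $\Hom(C,\cE)=0$. In the second case $\phi(F)=\phi(u)\ge\phi(C)$, so $F=C$.
\end{proof}

\subsection{Stability of projections of skyscraper sheaves}
For smooth $X$, the following result is proved in \cite[Section 5.2]{JLZ} by a different method.

\begin{Prop}\label{prop:stable}
For every $x\in X$, the object $i^*I_x$ lies in $\cA$ and is $\sigma$-stable. Hence $i^*T[-1]$ is normalized for every nonzero sheaf $T$ of finite length.
\end{Prop}

\begin{proof}
The sheaf $I_x$ is $\nu_P$-semistable, being a subobject of $\oh$ with the same central charge. So it lies in $\cA\cap\cD$. Put $K=K(I_x)$ and $R=R(I_x)$. Let $R'\subset R$ be a subobject in $\cA\cap\Ku(X)$ which is zero or semistable of phase at least $\phi(\bb_0)$. We claim that $R'=R$ unless $K=R'=0$.

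The preimage of $R'$ in $I_x$ lies in $\cD$, and $\RHom(\cE,-)$ takes the same value on it as on $I_x$. Write it as $C\oplus\cE^{\oplus a}$ with $a$ maximal. Then $K(C)=K$ and $R(C)=R'$. A map $C\to\cE$ kills the image of every map $\cE\to C$, since otherwise $\cE$ would split off. So it factors through $R'$, and it vanishes because $\phi(\bb_0)>\phi(G)$.

Unless $K=R'=0$, we have $C\ne0$, and $\phi(C)\le\phi(\oh)$ by (A3). Lemma \ref{lem:key} with $u=o_0$ gives $v(C)=lo_0$ for an integer $l\ge1$. As $Z(I_x/C)=(1-l)Z(\oh)$, we get $l=1$, and $C=I_x$ by (A2). This proves the claim.

If $K\ne0$, the claim with $R'=0$ gives $R=0$. Then $Z(K)=-Z(\bb_0)$, which is impossible for $K\in\cA$. So $K=0$ and $i^*I_x=R$, and the claim says that $R$ is stable. Finally, $i^*T[-1]$ is an iterated extension of the objects $i^*I_x$.
\end{proof}

\subsection{The embedding and its conormal sheaf}
Let $Y$ be a scheme of finite type, and let $q\colon X\times Y\to Y$ be the projection. A \emph{family} is a $Y$-perfect complex $\cF$ on $X\times Y$. For a vector bundle $V$ on $X\times Y$, Grothendieck duality gives
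\begin{equation}\label{eq:duality}
q_*\sHom(\cF,V)\cong\big(q_*(\cF\otimes V^\vee(-H))\big)^\vee[-3].
\end{equation}
So the left side is perfect and commutes with base change.

The functor $i^*$ extends to families by relative mutations. For a flat family $\cT$ of sheaves of length $m$, the family $\cB=i^*\cT[-1]$ is given by the triangles
\begin{equation}\label{eq:family}
\cC\to\oh\boxtimes q_*\cT\to\cT,\qquad\cE\boxtimes q_*(\cE^\vee\otimes\cC)\to\cC\to\cB.
\end{equation}
The two direct images are vector bundles, of ranks $m$ and $mn$.

\begin{Lem}\label{lem:ff}
The functor $\cT\mapsto i^*\cT$ is fully faithful on such families.
\end{Lem}

\begin{proof}
By adjunction, $\Hom(i^*\cT,i^*\cT')=\Hom(\cT,i^*\cT')$. By \eqref{eq:family}, the cone of $\cT'\to i^*\cT'$ is built from vector bundles shifted by $[1]$ and $[2]$. By \eqref{eq:duality}, $\Ext^j(\cT,V)=0$ for every vector bundle $V$ and $j\le2$.
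\end{proof}

Now let $X$ be smooth. The stable objects of class $\bb_0$ have a separated moduli space $M$ \cite{BLMNPS}, which is open in the space of simple complexes \cite{Lie}. By Lemma \ref{lem:ff}, the morphism $X\to M$, $x\mapsto i^*I_x$, is a proper monomorphism. So it is a closed embedding. The next argument refines the computation in \cite[Section 5.3]{JLZ}.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Take $Y=X$, and let $j\colon X\to X\times X$ be the diagonal, with ideal $\cI$. Then \eqref{eq:family} becomes $\cE\boxtimes\cQ^\vee\to\cI\to\cB$. For every $\cF$ with $q_*\cF=0$ there are functorial isomorphisms
\[q_*\sHom(\cI,\cF)\cong j^!\cF[1]\cong j^*\cF(H)[-2].\]
Also $q_*\sHom(\cI,\cB)=q_*\sHom(\cB,\cB)$. We obtain a triangle
\begin{equation}\label{eq:tangent}
\gamma^*\Omega^1_{\Gr}(H)[-2]\to q_*\sHom(\cI,\cI)\to q_*\sHom(\cB,\cB).
\end{equation}
Its middle term has cohomology sheaves $\oh$, $T_X$, $\Omega^1_X(H)$ in degrees $0,1,2$.

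In degree $2$, the first map is the twist of $\cE\otimes\cQ^\vee\to\cI/\cI^2$. The map $\cE\boxtimes\cQ^\vee\to\cI$ is the pullback of the tautological equations of the diagonal of the Grassmannian. So the map in degree $2$ is $(d\gamma)^\vee(H)$, up to sign.

Let $L$ be a coherent sheaf on an affine open subset of $X$. First order deformations of $\cB$ with coefficients in $L$ are classified by $\Ext^1(\cB,\cB\otimes q^*L)$, so this group is $\Hom(\Omega^1_M|_X,L)$. Likewise $\Ext^1(\cI,\cI\otimes q^*L)=\Hom(\Omega^1_X,L)$. The map between them is induced by $i^*$, so it is the differential of $X\to M$. Tensoring \eqref{eq:tangent} with $L$ gives
\[0\to\Hom(\Omega^1_X,L)\to\Hom(\Omega^1_M|_X,L)\to\gamma^*\Omega^1_{\Gr}(H)\otimes L\to\Omega^1_X(H)\otimes L.\]
The kernel of the last map is $\Hom(N_\gamma(-H),L)$.

Let $J$ be the ideal of $X$ in $M$. Since $X$ is smooth, the conormal sequence is short exact and locally split. So the cokernel of the first map is $\Hom(J/J^2,L)$. These identifications are natural in $L$ and in the open set, and Yoneda's lemma gives $J/J^2\cong N_\gamma(-H)$.
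\end{proof}

\section{Fano threefolds as Brill--Noether loci}\label{sec:BN}

For a family $\cB$ of normalized objects, put $\cV(\cB)=q_*\sHom(\cB,\cE\boxtimes\oh_Y)$. Its fibres $\RHom(B,G)$ vanish in degrees $\le0$. So it is locally a complex of vector bundles $V^1\to V^2\to\cdots$. By definition, $\cB$ belongs to $\BN^h$ if the minors of size $\rk V^1-h+1$ of $V^1\to V^2$ vanish.

Suppose that $\ext^1(B,G)\le h$ on all fibres. Then this condition says that $V^1\to V^2$ has locally free cokernel and kernel of rank $h$. Equivalently:
\begin{enumerate}
\item[$(*)$] there are a vector bundle $\cW$ of rank $h$ and a morphism $\cW[-1]\to\cV(\cB)$ inducing an isomorphism on $H^1$ of every fibre.
\end{enumerate}
In that case $\cW=\mathcal H^1(\cV(\cB))$.

\begin{Thm}\label{thm:BN}
Every normalized object $B$ of class $m\bb_0$ has $\ext^1(B,G)\le mn$. The functor $\cT\mapsto i^*\cT[-1]$ is an isomorphism $\Coh^m(X)\to\BN^{mn}(m\bb_0)$.
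\end{Thm}

\begin{proof}
Let $W\subset\Ext^1(B,\cE)$ be a subspace of dimension $h\in\{mn,mn+1\}$. Form the corresponding extension in $\cA$:
\[0\to\cE\otimes W^\vee\to C\to B\to0.\]
Then $\Ext^1(\cE,C)=0$ and $R(C)=B$. Since $\Hom(B,\cE)=0$, we also have $\Hom(C,\cE)=0$. The class of $C$ is $u=mo_0+(h-mn)e_0$. By Lemmas \ref{lem:numerics}(a) and \ref{lem:key}, $C$ is $\nu_P$-semistable.

If $h=mn+1$, then $[P,\Pi(u)]\subset U$, contradicting Proposition \ref{prop:BG}(b). This proves the bound. If $h=mn$, Proposition \ref{prop:BG}(d) gives an exact sequence
\begin{equation}\label{eq:C}
0\to C\to\oh^{\oplus m}\to T\to0,
\end{equation}
and $T$ has length $m$ because $C\in\cD$. For any sequence of this form, Serre duality gives
\begin{equation}\label{eq:vanish}
\Hom(C,\oh)=\CC^m,\qquad\Ext^1(C,\oh)=0,\qquad\Hom(C,\cE)=\Ext^1(C,\cE)=0.
\end{equation}

We turn to families. For $\cT$ in $\Coh^m(X)$, the fibres of $\cB=i^*\cT[-1]$ are normalized by Proposition \ref{prop:stable}. By \eqref{eq:vanish}, the connecting map in \eqref{eq:family} verifies $(*)$ with $\cW=q_*(\cE^\vee\otimes\cC)^\vee$. So the functor takes values in $\BN^{mn}(m\bb_0)$. It is fully faithful by Lemma \ref{lem:ff}.

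Conversely, let $\cB$ satisfy $(*)$. We get a triangle $\cE\boxtimes\cW^\vee\to\cC\to\cB$, and the fibres of $\cC$ are as in \eqref{eq:C}. By \eqref{eq:vanish}, $\cW'=\mathcal H^0(q_*\sHom(\cC,\oh_{X\times Y}))$ is locally free of rank $m$ and commutes with base change. The derived fibres of the cone $\cT$ of $\cC\to\oh\boxtimes\cW'^\vee$ are sheaves of length $m$. So $\cT$ is a flat family of such sheaves, and the two triangles give $i^*\cT[-1]\cong\cB$.
\end{proof}

\section{The Clifford inequality}\label{sec:clifford}

In this section $X$ is smooth.

\subsection{The cone $\Omega$}
The isometry $\rho$ has eigenvalues $1,\lambda,\lambda^{-1}$, where $\lambda>1$ and $\lambda+\lambda^{-1}=N-2$. It preserves the linear form $\iota=v_0+Nv_1+v_2$. We have $\iota(o_0)=2$. Also $\iota(e_0)=3-n\le0$ for even $g$, and $\iota(e_0)=-2$ for odd $g$.

Pairing with the two isotropic eigenvectors gives linear forms $\xi_\pm$ with $\xi_\pm\circ\rho=\lambda^{\pm1}\xi_\pm$. As $\langle\,,\rangle$ has signature $(1,2)$, we can take $\xi_\pm$ positive on all spherical vectors. Pass to the affine chart $\xi_++\xi_-=1$. There the orbit of a spherical vector lies on a curve
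\[\iota=\mathrm{const}\cdot\sqrt{\xi_+(1-\xi_+)},\]
and $\xi_+$ increases from $0$ to $1$ along the orbit. So the $o_k$ lie on an upper half-ellipse. The $e_k$ lie on a lower half-ellipse with the same ends, which is a segment when $g=6$.

Hence $\Omega$ is the cone over the interior of an infinite convex polygon with edges $[o_k,o_{k+1}]$ and $[e_k,e_{k+1}]$. In particular,
\begin{equation}\label{eq:interior}
[o_k,o_{k+1}]+s\,[e_0,e_1]\subset\Omega\qquad\text{for all }k\text{ and }s>0.
\end{equation}
Put $z_{2k}=e_k$ and $z_{2k-1}=o_k$. The triangles with vertices $z_j,z_{j+1},z_{j+2}$ triangulate the polygon. Let $\Omega[a,a']$ be the intersection of $\Omega$ with the closed cone spanned by $z_a,\dots,z_{a'}$.

For normalized objects $B$ and $A$, set
\[u(B)=v(B)+\ext^1(B,G)\,e_0,\qquad u'(A)=v(A)+\hom(G,A)\,e_1.\]

\begin{Prop}\label{prop:base}
No $u(B)$ lies in $\Omega[-2,1]$.
\end{Prop}

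\begin{proof}
Suppose that $u=u(B)$ does. Then $\Pi(u)$ lies in the convex quadrilateral with consecutive vertices $\Pi(o_1),\Pi(e_0),\Pi(e_{-1}),\Pi(o_0)$. It is not on $[\Pi(o_1),\Pi(o_0)]$ or $[\Pi(e_0),\Pi(e_{-1})]$.

Replace $\Pi(o_1)$ by a sufficiently close point $P$ as in Lemma \ref{lem:numerics}. The new quadrilateral is convex and contains $\Pi(u)$, and neither edge through $P$ contains $\Pi(u)$. So $\phi(\cE)<\phi(u)<\phi(\oh)$. By Lemma \ref{lem:numerics}(a), the triangle $P,\Pi(e_0),\Pi(u)$ lies in $U\cup\{\Pi(e_0)\}$.

The number $Z(B)=Z(u)-\ext^1(B,G)Z(\cE)$ has a phase $\phi_0\in[\phi(u),\phi(\cE)+1)$. Choose $\theta$ so close to $\nu_P(\cE)$ that $\phi_0\le\phi_\theta+1$. By Theorem \ref{thm:orbit}, $B$ is normalized for $\sigma_{P,\theta}$. Its phase therefore lies in $(\phi(\cE),\phi(\cE)+2)$, and so equals $\phi_0$. Thus $B\in\cA$.

Let $C$ be the universal extension of $B$ by $\cE\otimes\Ext^1(B,\cE)^\vee$. It has class $u$ and satisfies the hypotheses of Lemma \ref{lem:key}, so it is $\nu_P$-semistable. This contradicts Proposition \ref{prop:BG}(b), since $[P,\Pi(u)]\subset U$.
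\end{proof}

\subsection{Dual spans and the Serre functor}
Rescale $\sigma$ so that $Z(G)=1$ and $\phi(G)=0$. The linear form $t=\Im Z\circ\pr$ vanishes on $e_0$ and $e_1$ and is positive on $o_0$. So it is positive on $\Omega$ and on every $o_k$. For $t(u)>0$ put
\[x(u)=\frac{\Re Z(\pr u)}{t(u)},\qquad y(u)=x(u)+\frac{\varepsilon(u)}{t(u)}.\]
These two numbers determine the ray through $u$. Adding a positive multiple of $e_0$ increases $y$ and fixes $x$. Adding a positive multiple of $e_1$ decreases $x$ and fixes $y$. We have
\[x(u(B))=\cot\pi\phi(B),\qquad y(u'(A))=\cot\pi\phi(A).\]
Write $u\preceq\tilde u$ if $x(\tilde u)\le x(u)$ and $y(\tilde u)\ge y(u)$. This is equivalent to
\[\tilde u\in\RR_{>0}u+\RR_{\ge0}e_0+\RR_{\ge0}e_1.\]

\begin{Lem}\label{lem:span}\leavevmode
\begin{enumerate}
\item Let $A$ be normalized, and let $B$ be the cone of $G\otimes\Hom(G,A)\to A$. The first Harder--Narasimhan factor $B_1$ of $B$ is normalized, and $u'(A)\preceq u(B_1)$. If these vectors are proportional, then $B=B_1$, $u(B)=u'(A)$, and $\Hom(G,A)^\vee\to\Ext^1(B,G)$ is bijective.
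\item Let $B$ be normalized, and let $A$ be the universal extension of $B$ by $G\otimes\Ext^1(B,G)^\vee$. The last Harder--Narasimhan factor $A_1$ of $A$ is normalized, and $u(B)\preceq u'(A_1)$. If these vectors are proportional, then $A=A_1$, $u'(A)=u(B)$, and $\Ext^1(B,G)^\vee\to\Hom(G,A)$ is bijective.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For any subspace $W\subset\Hom(G,A)$, the cone of $G\otimes W\to A$ lies in $\cP(0,1]$. A stable subobject of phase $1$ maps nontrivially to $G[1]\otimes W$. So it is isomorphic to $G[1]$, and it gives a nonzero element of $W$ mapping to zero in $\Hom(G,A)$. This is impossible, so the cone lies in $\cP(0,1)$.

Take $W=\Hom(G,A)$. Then $0\to G\otimes W\to A\to B\to0$ is exact in the heart $\cP[0,1)$, and $u'(A)=v(B)+(\dim W)e_0$. Hence $x(u(B_1))\le x(u'(A))$, with equality only if $B_1=B$.

The preimage of $B_1$ in $A$ has extension class in $\Ext^1(B_1,G)\otimes W_1$, for a subspace $W_1\subset W$ with $\dim W_1\le\ext^1(B_1,G)$. So $A$ has a subobject with central charge $Z(B_1)+\dim W_1$. Semistability of $A$ gives
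\[y(u(B_1))\ge\frac{\Re Z(B_1)+\dim W_1}{\Im Z(B_1)}\ge\cot\pi\phi(A)=y(u'(A)).\]

If the two vectors are proportional, then $B=B_1$. They are then equal, since $t$ takes the same value on both. The map $W^\vee\to\Ext^1(B,G)$ is injective because $\Hom(A,G)=0$, so it is bijective.

(b) Put $W=\Ext^1(B,G)^\vee$. A stable quotient of $A$ of phase $0$ would be isomorphic to $G$. But $\Hom(A,G)=0$ by universality, so $A\in\cP(0,1)$. As $u(B)=v(A)+(\dim W)e_1$, we get $y(u'(A_1))\ge y(u(B))$, with equality only if $A_1=A$.

Let $W_1$ be the image of $W$ in $\Hom(G,A_1)$. By the first paragraph, the cone of $G\otimes W_1\to A_1$ lies in $\cP(0,1)$. It is a quotient of $B$ in $\cP[0,1)$. Semistability of $B$ gives
\[x(u'(A_1))\le\frac{\Re Z(A_1)-\dim W_1}{\Im Z(A_1)}\le\cot\pi\phi(B)=x(u(B)).\]
The last assertion follows as in (a), since $W\to\Hom(G,A)$ is injective.
\end{proof}

Put $\Psi=S_{\Ku(X)}[-2]$. It preserves semistability and the order of phases.

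\begin{Lem}\label{lem:serre}
Let $A=\Psi B$. Suppose either that $B$ is normalized and $t(\rho\,u(B))>0$, or that $A$ is normalized and $t(\rho^{-1}u'(A))>0$. Then both objects are normalized, $\Ext^j(B,G)=0$ for $j\ne1,2$, and $u'(A)=\rho\,u(B)$.
\end{Lem}

\begin{proof}
We first show that $-1\le\phi(\Psi G)\le0$. We have $\chi(G,G)=2-\langle e_0,e_1\rangle\le0$, by the reverse Cauchy--Schwarz inequality. So $\Ext^j(G,G)=\Hom(G,\Psi G[2-j])^\vee$ is nonzero for some $j\ge1$. This gives the lower bound.

If $\phi(\Psi G)>0$, then $\phi(\Psi^lG)$ is strictly increasing in $l$. We use the known descriptions of $\Ku(X)$, collected in \cite[Section 3.1]{JLZ}. For $g=6$ we have $\Psi^2=\mathrm{id}$, and for $g=8$ we have $\Psi^3=[-1]$; both give a contradiction. In the other cases $\Ku(X)=\Db(\mathcal H)$, where $\mathcal H$ is the category of coherent sheaves on a curve of positive genus or of representations of a Kronecker quiver. The phases of objects of $\mathcal H$ are bounded, by \cite{Mac} for curves and because there are two simple objects for the quiver. As $\mathcal H$ is hereditary, $\Psi$ maps $\mathrm D^{\ge0}$ into $\mathrm D^{\ge1}$. So $\phi(\Psi^lG)\to-\infty$, again a contradiction.

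Next, $A=i^!(B(-H)[1])$, so $[A]+[B(-H)]$ is a combination of $[\oh(-H)]$ and $[\cQ(-H)]$. Applying $\chi(\oh,-)$ and $\chi(\cE,-)$ shows that the coefficients are $\langle v(B),o_0\rangle$ and $-\chi(B,G)$. Therefore
\begin{equation}\label{eq:rho}
\rho\,v(B)=v(A)+\chi(B,G)\,e_1.
\end{equation}
Under the first hypothesis, $-1<\phi(A)<1$ and $\Im Z(A)=t(\rho\,u(B))>0$. Under the second, $0<\phi(B)<2$ and $\Im Z(B)=t(\rho^{-1}u'(A))>0$. So both objects are normalized.

Comparing phases, $\Ext^j(B,G)=\Hom(G,A[2-j])^\vee$ vanishes for $j\ne1,2$. Hence $\hom(G,A)=\chi(B,G)+\ext^1(B,G)$, and \eqref{eq:rho} gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(a) Call an interval $[a,a']$ \emph{free} if no $u(B)$ lies in $\Omega[a,a']$. Suppose $a\le0$ and $a'\ge2$. Then $\Omega[a,a']$ is closed under adding nonnegative multiples of $e_0$ and $e_1$. By Lemma \ref{lem:span}, $[a,a']$ is free if and only if no $u'(A)$ lies in $\Omega[a,a']$. By Lemma \ref{lem:serre}, this holds if and only if $[a-2,a'-2]$ is free.

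The union of two free intervals with at least two common integers is free, because each triangle of the union belongs to one of them. Now $[-2,1]$ is free by Proposition \ref{prop:base}. Hence so are $[0,3]$ and $[-2,3]$. A free interval containing $[-2,3]$ remains free when translated by $2$ or by $-2$, so it can be enlarged in both directions. Thus no $u(B)$ and no $u'(A)$ lies in $\Omega$. The linear inequality follows from \eqref{eq:interior}.

(b) The case $k=0$ is Theorem \ref{thm:BN}, so it suffices to compare $k$ with $k-1$. By (a), the objects of $\BN^{mh_k}(m\bb_k)$ are those with $u(B)=mo_k$. By \eqref{eq:interior}, a vector $\tilde u\succeq o_k$ outside $\Omega$ is proportional to $o_k$. So the equality cases of Lemma \ref{lem:span} apply. Universal extension and the cone of evaluation are therefore mutually inverse bijections
\[\{B:u(B)=mo_k\}\longleftrightarrow\{A:u'(A)=mo_k\}.\]
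By Lemma \ref{lem:serre}, $\Psi^{-1}$ identifies the second set with $\{B':u(B')=mo_{k-1}\}$.

These constructions work in families. Let $\cB$ satisfy $(*)$. Since $\cV(\cB)=q_*\sHom(\cB,G\boxtimes\oh_Y)$, we get a triangle
\[G\boxtimes\cW^\vee\to\cF\to\cB.\]
Put $\cV'=q_*\sHom(G\boxtimes\oh_Y,\cF)$. By Lemma \ref{lem:serre} it is locally a complex of bundles in degrees $0$ and $1$. By Lemma \ref{lem:span}(b), the map $\cW^\vee\to\cV'$ is an isomorphism on $H^0$ of every fibre. So the differential of $\cV'$ has locally free cokernel, and so does its transpose.

The functors $\Psi^{\pm1}$ are composed of twists, shifts and mutations, so they act on families. Relative Serre duality gives $\cV(\Psi^{-1}\cF)\cong\cV'^\vee[-2]$. Therefore $\Psi^{-1}\cF$ belongs to $\BN^{mh_{k-1}}(m\bb_{k-1})$.

Conversely, for a family $\cB'$ in that stack put $\cF=\Psi\cB'$. Then $\mathcal H^0(\cV')$ is locally free and commutes with base change. The cone of $G\boxtimes\mathcal H^0(\cV')\to\cF$ satisfies $(*)$ by Lemma \ref{lem:span}(a). On fibres, $\Ext^{\le0}(B,G)=0$ and $\Ext^{<0}(G,B)=0$, so these cones are unique up to unique isomorphism. The two constructions are thus inverse isomorphisms of stacks.

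Finally, suppose that $u(B)=o_k$ and $B$ is strictly semistable. Then $B$ is an extension of normalized objects of classes $s\bb_k$ and $(1-s)\bb_k$, with $0<s<1$. As $\ext^1(-,G)$ is subadditive, both attain the bound in (a). So $so_k\in\ZZ^3$, which is impossible because $o_k$ is primitive. The statement about $M_\sigma(\bb_k)$ follows from $\Coh^1(X)=X\times B\mathbb G_m$. \qed

\subsection{Curves of genus 7}
\begin{proof}[Proof of Corollary \ref{cor:curve}]
By \cite{Muk95,Kuz06}, there is a smooth $X$ of genus $7$ with $\Ku(X)\simeq\Db(\Gamma)$. By \cite{Mac} we may take $\sigma$ to be slope stability. As $G$ is stable and $\chi(G,G)=-6$, it is a shifted line bundle. So we may assume $G=\oh_\Gamma$. For a semistable bundle $F$ of positive degree, $B=F^\vee[1]$ is normalized and $\ext^1(B,G)=h^0(F)$.

We have $\chi(\bb_0,\bb_0)=-24$ and $\chi(\bb_0,G)=0$. Hence $o_0$ corresponds to $(\rk,\deg,h^0)=(2,12,5)$. Since $\Psi=(-\otimes\omega_\Gamma)[-1]$, formula \eqref{eq:rho} shows that $\rho$ acts on such triples by
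\[(a,d,h)\mapsto(h-d+5a,\ 12a-d,\ h-d+6a).\]
This produces the list in (b). Parts (a) and (b) now follow from Theorem \ref{thm:main}.

The vector $e_1$ corresponds to $(1,0,1)$, and the open segment from $e_1$ to $o_1$ lies in $\Omega$. So semistable bundles of slope at most $4$ have $h^0\le\frac53\rk$. By (a), a bundle contributing to $\operatorname{Cliff}_a$ therefore has slope $\mu\ge\frac{24}5$. Its contribution is at least $\mu-\frac56\mu+2\ge\frac{14}5$.

The twisted conormal bundle $N^\vee_{\Gamma/\mathbb P^6}(2)$ of the canonical curve has rank $5$, degree $24$ and ten independent sections. It is stable by \cite[Theorem 0.3]{AFO}. Direct sums of copies of it give equality.
\end{proof}

\appendix
\section{Numerical computations}

We prove Lemma \ref{lem:numerics}.

\subsection{Slopes}
For the classes in the table below, $\Im Z_P$ has a positive limit as $P\to(-1,\frac12)$. The table gives the limits of $2N(\nu_P+1)$.
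\[
\begin{array}{c|c|c|c|c}
&\cE(-H)[1],\ \cQ(-H)&-\bb_0&\cE&\oh\\\hline
g\text{ even}&2-n&(n^2-4n+1)/(n-1)&n-2&2n-1\\
g=7&0&12/7&2&6\\
g=9&0&16/5&4&8
\end{array}
\]
The entry for $\cE$ is positive. So the line from $\Pi(o_1)$ to $\Pi(e_0)$ has larger slope than the tangent to $\{\delta=0\}$ at $\Pi(o_1)$, and the required points $P$ exist. They satisfy $\nu_P(\oh(-H)[1])<\nu_P(\cE)$ because they lie below that line.

Each row is strictly increasing, except that its first two entries agree when $g=6$. This proves (c). In the limit we have $\phi(G)<\phi(\cQ(-H)[1])\le\phi(\bb_0)$, which proves (d).

\subsection{The first triangle}
The rank of a spherical vector is prime to $N$. So it is either $1$ or at least $r$. By convexity, $\delta<\delta(e_0)$ on the triangle $P,\Pi(e_0),\Pi(o_0)$ away from $\Pi(e_0)$. Hence only the spherical vectors of rank one, which are those of line bundles, need to be considered.

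Both the triangle and its twist by $H$ lie in $\{w\ge0\}$. So $\delta\le s^2$, where $s$ is the distance from $\mu$ to $\ZZ$. Since also $\delta<\frac14$, we get $\delta<\psi(s)$ whenever $s>0$, that is, away from $\Pi(o_0)$.

\subsection{The second triangle}
Let $\mathsf T$ be the triangle $\Pi(e_0),\Pi(e_{-1}),\Pi(o_0)$. For $g$ even, $g=7$ and $g=9$ respectively,
\[e_{-1}=(n,-1,2),\qquad(11,-3,5),\qquad(11,-2,3),\]
\[\Pi(e_{-1})=\Big(-\frac1n,-\frac{n-2}{2Nn}\Big),\qquad\Big(-\frac3{11},-\frac1{22}\Big),\qquad\Big(-\frac2{11},-\frac1{22}\Big).\]
Let $r'>r$ be the rank of $e_{-1}$. Away from $\Pi(e_{-1})$ we have $\delta<\delta(e_{-1})<1/N$ on $\mathsf T$. So only spherical vectors $z$ of rank $a<r'$ matter.

For $a=1$ we need $w>\mu^2+\mu/2$. This is a convex condition. It holds at $\Pi(e_0)$ and $\Pi(e_{-1})$, and becomes an equality at $\Pi(o_0)$.

For $r\le a<r'$, put $f=\delta-\delta(z)-\frac12|\mu-\mu(z)|$. As $\psi(s)\ge\min(\frac s2,\frac14)$, it suffices to show that $f<0$ on $\mathsf T\setminus\{\Pi(e_0)\}$. The function $f$ is convex on each side of the line $\mu=\mu(z)$. So we need only examine the vertices of $\mathsf T$ and the points of $\mathsf T$ on that line.

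Clearly $f<0$ at $\Pi(o_0)$ and $f\le0$ at $\Pi(e_0)$. Since $Nr\ge2r'$, we have
\[\delta(e_{-1})-\delta(z)<\frac1{Na^2}\le\frac1{2ar'}\le\frac12|\mu(e_{-1})-\mu(z)|.\]
So $f<0$ at $\Pi(e_{-1})$.

On the line $\mu=\mu(z)$ we have $f=2(w(z)-w)$. If $z=e_0$, this line meets $\mathsf T$ only at $\Pi(e_0)$. It remains to see that every other $z$ with $r\le a<r'$ and $\mu(e_0)\le\mu(z)\le0$ lies strictly below $\mathsf T$. Solving $Nz_1^2\equiv-1\pmod a$ gives the following complete list.
\begin{itemize}
\item For $g=6,8,10$ there are no such vectors.
\item For $g=7,9$ there is only $(g,-1,1)$, which lies on $w=\mu/2$ with $\mu<0$. The triangle lies on or above $w=\mu/6$ for $g=7$, and $w=\mu/4$ for $g=9$.
\item For $g=12$ there are $(3,-1,4)$, $(4,-1,3)$ and $(5,-2,9)$. The form $v_0+8v_1+v_2$ is negative on them. It vanishes on $e_0$ and $e_{-1}$ and is positive on $o_0$.
\end{itemize}
This proves (a).

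\subsection{The segments}
For $\oh$ and $\oh(-H)$, the half-open segments in (b) lie in $\{\delta<0\}$. For $\cE$, use (a).

For $\cE(-H)$, twist by $H$. The segment then joins $\Pi(e_0)$ to a point with $\mu>0$ and $\delta<0$. Over $\mu(e_0)<\mu\le0$ it lies strictly above $[\Pi(e_0),\Pi(o_0)]$. Over $\mu\ge0$ it lies in $\{\delta<0\}$.

For $\cQ(-H)$, apply the symmetry $F\mapsto F^\vee(-H)$ of $U$. The segment then joins $\Pi(\cQ^\vee)$ to a point near the origin with $\mu<0<w$. Since $w(\cQ^\vee)\le0$, it lies strictly above $[\Pi(\cQ^\vee),\Pi(o_0)]$ away from $\Pi(\cQ^\vee)$. The latter segment is an edge of $\mathsf T$, because $v(\cQ^\vee)$ equals $e_{-1}$ for even $g$ and $e_0$ for odd $g$. This proves (b). \qed

\end{document}
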